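\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Rate-Optimal Inference on Long Run Relationships in Dynamic Heterogeneous Panels with Arbitrarily Weak Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much error correction a heterogeneous dynamic panel must contain for a common long-run coefficient to be estimable. Let $\bar\alpha$ be the root mean square speed of adjustment of $n$ units observed for $T$ periods, and let $\kappa\in[1,n]$ measure cross-sectional dependence. The minimax rate of estimation is shown to be $\sqrt{\kappa/n}\,\{(T\bar\alpha)^{-1}+(T\bar\alpha)^{-2}\}$, so uniformly consistent estimation is possible if and only if $T\bar\alpha(n/\kappa)^{1/4}\to\infty$. A closed-form pooled determinant (PD) estimator and an accompanying confidence set attain this rate without knowledge of $\bar\alpha$ or $\kappa$. The coverage guarantee of the set holds in finite samples. It allows for any number of units, slow or absent error correction in any of them, two-way long-run causality, and cross-sectional dependence of any strength. The results rest on an exact identity for determinants formed from a vector autoregression with non-Gaussian shocks.
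\end{abstract}

\section{Introduction}

Economic theory often predicts a long-run relationship shared by many countries or firms, while saying little about how fast each of them returns to it. Panel methods for such relationships include the pooled mean group (PMG) estimator of Pesaran, Shin and Smith (1999), fully modified OLS (Pedroni, 2001), dynamic OLS (Mark and Sul, 2003) and the system estimator of Breitung (2005). Their theory takes the time dimension ($T$) to be large relative to the number of units ($n$). Chudik, Pesaran and Smith (2023a) extend the range to $n=\Theta(T^{\vartheta})$, $\vartheta<2$, with their pooled Bewley (PB) estimator. Chudik, Pesaran and Smith (2025) reach the same range with several long-run relations. Both results require the disequilibrium errors of all units to die out at a uniform geometric rate.

In applications adjustment is often slow, and some units may not adjust at all. Chudik, Pesaran and Smith (2023b) single out three obstacles to inference on long-run coefficients: failure of cointegration, two-way causality and cross-sectional error dependence. Their system PMG estimator is designed for these, but it again needs $T$ large relative to $n$. For the PB estimator, units without error correction are excluded, and the support for bootstrap inference under dependence comes from simulations. Two questions arise. How little error correction is enough to learn the long-run coefficient? And can one conduct valid and precise inference without knowing how much there is, or how dependent the units are?

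We answer both for the panel vector error-correction model with one common long-run relationship. Let $\bar\alpha$ be the root mean square of the error-correction loadings. Let $\kappa$ be an index of cross-sectional dependence, equal to one for independent units and of order $n$ under a strong factor. Our main result is that the best attainable precision is
\begin{equation}
\Lambda(\bar\alpha,\kappa)=\sqrt{\frac{\kappa}{n}}\left\{\frac{1}{T\bar\alpha}+\frac{1}{(T\bar\alpha)^{2}}\right\}. \label{rate}
\end{equation}
We construct one confidence set whose coverage guarantee does not involve $n$, $T$, the dynamics or $\kappa$. Its length is of order $\Lambda$ whenever $\Lambda$ is small and $T$ exceeds a constant (Theorem \ref{T2}). No procedure has a better worst-case rate, even in Gaussian panels with identical slope coefficients (Theorem \ref{T4}).

With independent units and fixed loadings, (\ref{rate}) is the familiar rate $1/(T\sqrt n)$. The formula also shows that the coefficient remains estimable as long as $\bar\alpha\gg n^{-1/4}T^{-1}$. This includes panels in which the half-life of every unit is far longer than the sample.

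The estimator starts from a two-sided version of the Bewley (1979) transform, applied to averages over blocks of time. We take exactly as many blocks as the regression has coefficients and solve it by Cramer's rule. The numerators and denominators are then pooled separately. The key fact is that the conditional mean of each numerator is exactly the long-run coefficient times the conditional mean of its denominator (Theorem \ref{T1}). Both means are zero for a unit that does not error-correct. Such a unit adds noise to the estimating equation but does not shift it.

Several ingredients have precedents. Two-sided autoregressions were used for exact Gaussian inference by Ogawara (1951) and Dufour and Torr\`es (2000). Moment conditions free of unit-specific parameters are studied in general by Bonhomme (2012). Determinants of exactly identified static regressions appear in Graham and Powell (2012). Time averages are the basis of Chudik, Pesaran and Smith (2025) and of Ng and Gospodinov (2026). Our confidence set combines Fieller's (1954) treatment of ratios with the convex hull method of Kuchibhotla, Balakrishnan and Wasserman (2024).

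For a single time series, Dufour (1997) shows that valid confidence sets for long-run coefficients must sometimes be unbounded, and Khalaf and Urga (2014) construct identification-robust ones. For $\kappa=1$ our consistency condition reads $nT^2\bar\alpha^2/\sqrt n\to\infty$, which parallels the condition for many weak instruments in Chao and Swanson (2005) and Mikusheva and Sun (2022). The scale $n^{-1/4}T^{-1}$ also arises in panel unit root testing with incidental trends (Moon, Perron and Phillips, 2007). To our knowledge the determinant identity, the uniform coverage result and the rate (\ref{rate}) are new.

Section \ref{Model} sets out the model, the estimator and the results on inference. Section \ref{LB} gives the lower bound, and Section \ref{Con} discusses what is left open. All proofs are in Appendix A.

\section{Pooled determinant estimator of long-run relationships}\label{Model}

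Let $z_{it}=(y_{it},x_{it}')'$, where $x_{it}$ has $k\ge1$ elements, and consider
\begin{equation}
\Delta z_{it}=\nu_i-\alpha_i\left(y_{i,t-1}-\beta'x_{i,t-1}\right)+\sum_{j=1}^{p-1}\Gamma_{ij}\Delta z_{i,t-j}+u_{it}, \label{model}
\end{equation}
for $i=1,\dots,n$ and $t=1,\dots,T$. The loading vectors $\alpha_i\in\mathbb R^{k+1}$ and the matrices $\Gamma_{ij}$ are nonrandom, and $p$ is a known upper bound on the lag order. The PB model has $k=p=1$ and a zero second element in $\alpha_i$. Write $b=(1,-\beta')'$ and
\begin{gather*}
\Gamma_i(\zeta)=I-\sum_{j=1}^{p-1}\Gamma_{ij}\zeta^j,\qquad \Phi_i(\zeta)=(1-\zeta)\Gamma_i(\zeta)+\zeta\alpha_ib',\\
d=(k+1)p+k,\qquad J=2d+1 .
\end{gather*}
Let $u_t=(u_{1t}',\dots,u_{nt}')'$. Let $\mathcal F_t$ be generated by all intercepts, all initial values and $u_1,\dots,u_t$. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_r$ for the $L^r$ norm. The constants $K_0<\infty$ and $\rho\in(0,1)$ below do not depend on $n$ or $T$. All other parameters may.

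\begin{assumption}\label{As1}
\textbf{(Shocks)} The vectors $u_t$ are independent over $t$ and independent of $\mathcal F_0$. They have mean zero, and $\Var(u_{it})=\Sigma_i$ is positive definite. Every polynomial $f$ of degree at most $2d$ satisfies
\begin{equation}
\|f(u_t)\|_4\le K_0\|f(u_t)\|_2<\infty . \label{hyp}
\end{equation}
\end{assumption}

\begin{assumption}\label{As2}
\textbf{(Coefficients)} The norms of $\beta$, $\alpha_i$, $\Gamma_{ij}$, $\Sigma_i$ and $\Sigma_i^{-1}$ are at most $K_0$. Moreover,
\[
\det\Phi_i(\zeta)=(1-\zeta)^k(1-\lambda_i\zeta)\phi_i(\zeta),\qquad 0\le\lambda_i\le1-\|\alpha_i\|/K_0,
\]
where the polynomial $\phi_i$ has no zeros in $|\zeta|<1/\rho$.
\end{assumption}

\begin{assumption}\label{As3}
\textbf{(Initial values and intercepts)} $\nu_i=\alpha_i\mu_i$ for an $\mathcal F_0$-measurable scalar $\mu_i$. With $\xi_{it}=b'z_{it}-\mu_i$, we have $\|\alpha_i\|^{1/2}\|\xi_{i0}\|_{8d}\le K_0$, and $\|\Delta z_{it}\|_{8d}\le K_0$ for $2-p\le t\le0$.
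\end{assumption}

\begin{remark}
Condition (\ref{hyp}) restricts tails and leaves cross-sectional correlations free. It holds with $K_0=3^d$ for Gaussian shocks with any covariance matrix. By Lemma \ref{Lpoly} it also holds when $u_t$ is any linear transformation of independent variables drawn from a fixed finite list of laws with $8d$ moments. This covers factor and spatial structures. Assumption \ref{As1} is the only assumption needed for the finite-sample coverage result.
\end{remark}

\begin{remark}
Assumption \ref{As2} puts no lower bound on $\|\alpha_i\|$. In the PB model it admits every adjustment coefficient in $[0,1+\rho]$, provided $K_0\ge2$. The inequality for $\lambda_i$ excludes systems that are close to I(2). Assumption \ref{As3} rules out drifts and lets the initial disequilibrium have at most its stationary order of magnitude. If $\alpha_i=0$ we take $\mu_i=b'z_{i0}$.
\end{remark}

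We describe the estimator for $\beta_1$, the first element of $\beta$. The other elements are treated by relabelling. Fix an integer $R\ge1$, and suppose throughout that
\[
h=\lfloor T/(RJ+1)\rfloor-p\ge1 .
\]
Starting at $t=1$, form consecutive \emph{blocks} $j=0,1,\dots,RJ$ of $H=h+p$ dates each. The first $h$ dates of a block are its interior dates, and the last $p$ are its end dates. Let $\bar z_{ij}=(\bar y_{ij},\bar x_{ij}')'$ be the average of $z_{it}$ over the interior dates of block $j$. For $j\ge1$, let $w_{ij}$ stack $\bar x_{i,j-1}-\bar x_{ij}$ and the $2p$ vectors $z_{it}-\bar z_{ij}$, where $t$ runs over the end dates of blocks $j-1$ and $j$.

When $\alpha_i\ne0$, Lemma \ref{Lbew} gives a regression of $\bar y_{ij}$ on $(1,\bar x_{ij}',w_{ij}')$ in which the coefficient on $\bar x_{ij}$ is $\beta$. This is the two-sided Bewley transform. It has $J$ coefficients, so we group the blocks into \emph{segments} of $J$. For $r=1,\dots,R$ define the $J\times J$ determinant
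\[
B_{ir}=\det\left[\,1,\ \bar x_{ij}',\ w_{ij}'\,\right]_{j=(r-1)J+1,\dots,rJ}.
\]
Let $A_{ir}$ be the same determinant with the first element of $\bar x_{ij}$ replaced by $\bar y_{ij}$.

Block $0$ supplies the weights. Let $\hat\sigma_i^2$ be the mean squared residual from the least squares regression of $y_{it}$ on $(1,x_{it}')$ over $t=1,\dots,h$, and put $\omega_i=(1+\hat\sigma_i^2)^{-3}$. The PD estimator is
\begin{equation}
\hat\beta_1=\frac{\sum_{i=1}^n\sum_{r=1}^R\omega_iA_{ir}}{\sum_{i=1}^n\sum_{r=1}^R\omega_iB_{ir}}, \label{pd}
\end{equation}
where a ratio with a zero denominator is set to zero.

Let $\mathcal G_r$ be the information $\mathcal F_t$ at the last date of block $rJ$. Conditional expectations are integrals over later shocks, so they exist for any initial values.

\begin{theorem}\label{T1}
Let $z_{it}$ be generated by (\ref{model}) and suppose Assumption \ref{As1} holds. Then, for all $i$ and $r$,
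\begin{equation}
E(A_{ir}\mid\mathcal G_{r-1})=\beta_1M_i,\qquad E(B_{ir}\mid\mathcal G_{r-1})=M_i,\qquad M_i=\varsigma\,h\,\theta_i\,P_i\det\Omega_i , \label{id}
\end{equation}
where $\theta_i=\alpha_i'\Sigma_i^{-1}\alpha_i$. The sign $\varsigma=\pm1$ depends only on $(k,p)$. The positive definite matrix $\Omega_i$ and the number $P_i$ are nonrandom and are defined in Section \ref{A1}.
\end{theorem}

The identity comes from counting. After column operations, $A_{ir}-\beta_1B_{ir}$ has a constant column, $d+1$ columns of current innovations and only $d-1$ columns of predetermined variables. Every term of the expanded determinant therefore contains an innovation that is independent of all the other factors.

\begin{remark}\label{Rardl}
The proof uses the matrix $\Pi_i=-\alpha_ib'$ only through the relation $\iota'\Pi_i'\Sigma_i^{-1}\Pi_i=\theta_ib'$, where $\iota=(1,0,\dots,0)'$. This relation also holds in the autoregressive distributed lag model with vector autoregressive regressors of any persistence. There the level of $y$ does not enter the equations for $x$, and the equation for $\Delta y_{it}$ given $\Delta x_{it}$ has level coefficients $-a_ib'$ and error variance $\sigma_{vi}^2$. Then $\Pi_i\iota=-a_i\iota$ and $\iota'\Sigma_i^{-1}\Pi_i=-a_ib'/\sigma_{vi}^2$. Hence Theorem \ref{T1}, with $\theta_i=a_i^2/\sigma_{vi}^2$, and part (a) of Theorem \ref{T2} hold in that model whether the regressors are I(0), I(1) or nearly integrated.
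\end{remark}

\subsection{Robust inference and the rate of convergence}

Let $\bar\alpha=(n^{-1}\sum_i\|\alpha_i\|^2)^{1/2}$. Let $\kappa$ be the smallest number such that
\begin{equation}
\Var\Big[\sum_{i=1}^nf_i(u_{it})\Big]\le\kappa\sum_{i=1}^n\Var[f_i(u_{it})] \label{kap}
\end{equation}
for all $t$ and all square integrable $f_i$. Then $1\le\kappa\le n$. With independent clusters, $\kappa$ is at most the largest cluster size. Taking $f_i$ linear shows that $\kappa$ is of order $n$ under a strong factor.

Take $R=qN$ and split the segments into $q$ consecutive groups of $N$. Let $\mathcal A_g$ and $\mathcal B_g$ be the numerator and denominator of (\ref{pd}) with $r$ restricted to group $g$. The confidence set is
\begin{equation}
\mathcal C=\Big\{\beta^*\in\mathbb R:\ \min_{g\le q}(\mathcal A_g-\beta^*\mathcal B_g)\le0\le\max_{g\le q}(\mathcal A_g-\beta^*\mathcal B_g)\Big\}. \label{cs}
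\end{equation}
If the $\mathcal B_g$ are all positive or all negative, $\mathcal C$ runs from the smallest to the largest of the $q$ sub-period estimates. If they take both signs, $\mathcal C$ is unbounded.

\begin{theorem}\label{T2}
Let $z_{it}$ be generated by (\ref{model}), with any $n\ge1$.
\begin{enumerate}
\item[(a)] Suppose Assumption \ref{As1} holds. There is $c_0>0$, depending only on $(d,K_0)$, such that
\[
\Pr(\beta_1\in\mathcal C)\ge1-2(1-c_0)^q .
\]
\item[(b)] Suppose Assumptions \ref{As1}--\ref{As3} hold. For every $\epsilon>0$ and $q\ge1$ there are $N$, $T_0$ and $C$, depending only on $(\epsilon,q,k,p,K_0,\rho)$, with the following property. If $T\ge T_0$ and $\Lambda=\Lambda(\bar\alpha,\kappa)\le1/C$, then with probability at least $1-\epsilon$ the set $\mathcal C$ is an interval and
\[
\hat\beta_1\in\mathcal C\subset[\beta_1-C\Lambda,\ \beta_1+C\Lambda].
\]
\end{enumerate}
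\end{theorem}

Any desired coverage is thus obtained with fixed $q$ and $N$. Neither choice depends on $n$, $T$, $\bar\alpha$ or $\kappa$.

\begin{remark}
Suppose units are independent, a fraction $\pi$ of them adjusts at a fixed speed, and the rest do not adjust. Then $\bar\alpha^2$ is of order $\pi$. As long as $\pi\ge T^{-2}$, the rate is $1/(T\sqrt{n\pi})$, just as if the cointegrating units were known.
\end{remark}

\subsection{Asymptotic results for independent units}

With independent units, normal critical values can be used and one segment suffices. Let $X_i(\beta^*)=\omega_i\sum_{r=1}^R(A_{ir}-\beta^*B_{ir})$ and $\alpha_{\max}=\max_i\|\alpha_i\|$. Define
\[
\mathcal T(\beta^*)=\frac{\sum_iX_i(\beta^*)}{\{\sum_iX_i(\beta^*)^2\}^{1/2}},\qquad
se(\hat\beta_1)=\frac{\{\sum_iX_i(\hat\beta_1)^2\}^{1/2}}{|\sum_i\sum_r\omega_iB_{ir}|}.
\]

\begin{theorem}\label{T3}
Suppose Assumptions \ref{As1}--\ref{As3} hold, the units are independent, and $R\ge1$ is fixed.
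\begin{enumerate}
\item[(a)] For $Z\sim N(0,1)$ and a constant $K$ depending only on $(k,p,K_0,\rho)$,
\[
\sup_x\left|\Pr\{\mathcal T(\beta_1)\le x\}-\Pr(Z\le x)\right|\le\frac{K}{\sqrt n}\cdot\frac{1+T\alpha_{\max}}{1+T\bar\alpha}.
\]
\item[(b)] There is a constant $T_0$ such that, along any sequence with $T\ge T_0$, $T\bar\alpha n^{1/4}\to\infty$ and $\alpha_{\max}/(\sqrt n\,\bar\alpha)\to0$,
\[
(\hat\beta_1-\beta_1)/se(\hat\beta_1)\to_dN(0,1),\qquad se(\hat\beta_1)=O_p\{\Lambda(\bar\alpha,1)\}.
\]
\end{enumerate}
\end{theorem}

Part (a) does not require $\beta_1$ to be identified. In the PB model with $R=1$ it applies for every $T\ge16$.

\section{A lower bound for all estimators}\label{LB}

Fix $0<\alpha_*\le1/2$ and $1\le\kappa_*\le n$. Let $\mathcal P(\alpha_*,\kappa_*)$ be the set of models (\ref{model}) that satisfy Assumptions \ref{As1}--\ref{As3} with $\bar\alpha\ge\alpha_*$ and $\kappa\le\kappa_*$. We take $K_0\ge3^d$, so that Gaussian shocks are admitted.

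\begin{theorem}\label{T4}
There is an absolute constant $c>0$ such that, for all $n$, $T$, $\alpha_*$ and $\kappa_*$, every estimator $\tilde\beta_1$ satisfies
\[
\sup_{\mathcal P(\alpha_*,\kappa_*)}\Pr\left[\,|\tilde\beta_1-\beta_1|\ge c\min\{1,\Lambda(\alpha_*,\kappa_*)\}\right]\ge\tfrac13 .
\]
Every confidence set with coverage at least $0.9$ throughout the class has diameter at least $c\min\{1,\Lambda(\alpha_*,\kappa_*)\}$ with probability at least $1/3$ under some member of it.
\end{theorem}

The first term of (\ref{rate}) is at most the square root of the second, because $\kappa\le n$. Hence $\Lambda\to0$ exactly when the second term does, and Theorems \ref{T2} and \ref{T4} give the following.

\begin{corollary}
Consider any sequence $(n,T,\alpha_*,\kappa_*)$ with $T\to\infty$. A uniformly consistent estimator of $\beta_1$ over $\mathcal P(\alpha_*,\kappa_*)$ exists if and only if $T\alpha_*(n/\kappa_*)^{1/4}\to\infty$.
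\end{corollary}

For sufficiency, let $\epsilon$ in Theorem \ref{T2}(b) decrease slowly. With bounded $T$, that theorem applies for each fixed $\epsilon$ once $T\ge T_0$.

\begin{remark}
The models used to prove Theorem \ref{T4} are Gaussian, with one lag, strictly exogenous regressors and the same slopes in every unit. Heterogeneity, two-way causality, non-normality and ignorance of which units adjust therefore cost only a constant factor. The bound is a worst-case statement, and particular profiles of loadings may be easier. For $T\alpha_*<1$ the proof uses initial disequilibria of the stationary order of magnitude. It does not cover the narrower model in which their law is known to be exactly stationary.
\end{remark}

\section{Conclusion}\label{Con}

The precision with which a common long-run coefficient can be learned is governed by two numbers: the adjustment accumulated over the sample, $T\bar\alpha$, and the effective number of units, $n/\kappa$. The PD confidence set attains the optimal rate without knowing either, and it keeps its coverage when there is nothing to learn.

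The results concern validity and rates. The constants in Theorem \ref{T2} are conservative, the number of groups needed for a given coverage depends on $K_0$, and we report no simulations. We do not claim that the estimator has the smallest asymptotic variance. Conditional heteroskedasticity, serially correlated latent factors and multiple long-run relations are not covered.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bentkus, V., M. Bloznelis and F. G\"otze (1996). A Berry--Ess\'een bound for Student's statistic in the non-i.i.d.\ case. \emph{Journal of Theoretical Probability} 9, 765--796.

Bewley, R. A. (1979). The direct estimation of the equilibrium response in a linear dynamic model. \emph{Economics Letters} 3, 357--361.

Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.

Breitung, J. (2005). A parametric approach to the estimation of cointegration vectors in panel data. \emph{Econometric Reviews} 24, 151--173.

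Chao, J. C. and N. R. Swanson (2005). Consistent estimation with a large number of weak instruments. \emph{Econometrica} 73, 1673--1692.

Chudik, A., M. H. Pesaran and R. P. Smith (2023a). Pooled Bewley estimator of long run relationships in dynamic heterogenous panels. arXiv:2311.02196.

Chudik, A., M. H. Pesaran and R. P. Smith (2023b). Revisiting the great ratios hypothesis. \emph{Oxford Bulletin of Economics and Statistics}, doi:10.1111/obes.12571.

Chudik, A., M. H. Pesaran and R. P. Smith (2025). Analysis of multiple long-run relations in panel data models. arXiv:2506.02135.

Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. \emph{Econometrica} 65, 1365--1387.

Dufour, J.-M. and O. Torr\`es (2000). Markovian processes, two-sided autoregressions and finite-sample inference for stationary and nonstationary autoregressive processes. \emph{Journal of Econometrics} 99, 255--289.

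Fieller, E. C. (1954). Some problems in interval estimation. \emph{Journal of the Royal Statistical Society B} 16, 175--185.

Graham, B. S. and J. L. Powell (2012). Identification and estimation of average partial effects in ``irregular'' correlated random coefficient panel data models. \emph{Econometrica} 80, 2105--2152.

Khalaf, L. and G. Urga (2014). Identification robust inference in cointegrating regressions. \emph{Journal of Econometrics} 182, 385--396.

Kuchibhotla, A. K., S. Balakrishnan and L. Wasserman (2024). The HulC: confidence regions from convex hulls. \emph{Journal of the Royal Statistical Society B} 86, 586--622.

Mark, N. C. and D. Sul (2003). Cointegration vector estimation by panel DOLS and long-run money demand. \emph{Oxford Bulletin of Economics and Statistics} 65, 655--680.

Mikusheva, A. and L. Sun (2022). Inference with many weak instruments. \emph{Review of Economic Studies} 89, 2663--2686.

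Moon, H. R., B. Perron and P. C. B. Phillips (2007). Incidental trends and the power of panel unit root tests. \emph{Journal of Econometrics} 141, 416--459.

Mossel, E., R. O'Donnell and K. Oleszkiewicz (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics} 171, 295--341.

Ng, S. and N. Gospodinov (2026). Cross-section estimation of long-run relations using time-compressed data. arXiv:2608.25901.

Ogawara, M. (1951). A note on the test of serial correlation coefficients. \emph{Annals of Mathematical Statistics} 22, 115--118.

Pedroni, P. (2001). Purchasing power parity tests in cointegrated panels. \emph{Review of Economics and Statistics} 83, 727--731.

Pesaran, M. H., Y. Shin and R. P. Smith (1999). Pooled mean group estimation of dynamic heterogeneous panels. \emph{Journal of the American Statistical Association} 94, 621--634.

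Shao, Q.-M. (2005). An explicit Berry--Esseen bound for Student's $t$-statistic via Stein's method. In \emph{Stein's Method and Applications}, 143--155. World Scientific.

Simchowitz, M., H. Mania, S. Tu, M. I. Jordan and B. Recht (2018). Learning without mixing: towards a sharp analysis of linear system identification. \emph{Proceedings of Machine Learning Research} 75, 439--473.
\par}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Mathematical derivations}

Section \ref{A1} fixes notation, Section \ref{A2} contains the lemmas, and Section \ref{A3} proves the theorems.

\subsection{Notations and definitions}\label{A1}

The letters $K$ and $c$ denote positive constants that depend only on $(k,p,K_0,\rho)$ and may change from line to line. We drop the subscript $i$ when only one unit is involved. Put
\[
a=\|\alpha\|,\qquad \ell=(h^{-1}+a)^{-1},\qquad G_r=A_r-\beta_1B_r .
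\]
Under Assumption \ref{As2}, $c\le\ell\le h$ and $a\ell\le1$. Let $\tau_j=(j+1)H$ be the last date of block $j$. The \emph{innovation} of a variable from block $j$ is that variable minus its expectation given $\mathcal F_{\tau_{j-1}}$.

Let $s_j\in\mathbb R^d$ stack the values of $z_t$ at the end dates of block $j$, followed by $\bar x_j$. Let $\eta_j$ be its innovation. Then
\begin{equation}
s_j=s^0+Fs_{j-1}+\eta_j, \label{state}
\end{equation}
where $s^0$ is $\mathcal F_0$-measurable. The matrix $F$ is block triangular. Its diagonal blocks are the $H$-th power of the companion matrix of $\Phi$ and the $k\times k$ zero matrix.

Let $e_j$ be the residual from the linear projection of the innovation of $\bar y_j$ on $\eta_j$. The vectors $(\eta_j',e_j)'$ are linear in the shocks of block $j$, so they are independent over $j$. Write $W=\Var(\eta_j)$ and $\sigma_e^2=\Var(e_j)$. Let $\Omega$ be the variance of the innovation of $(s_j',\bar y_j)'$. That innovation is a surjective linear function of the block's shocks, so $\Omega$ is positive definite. Also $\det\Omega=\sigma_e^2\det W$.

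Finally, with $0^0=1$, define the symmetric polynomial
\begin{equation}
P(f_1,\dots,f_d)=\sum\sgn(j_0,j_1,l_1,\dots,j_d,l_d)\prod_{m=1}^df_m^{\,l_m-j_m-1}. \label{P}
\end{equation}
The sum is over all permutations $(j_0,j_1,l_1,\dots,j_d,l_d)$ of $(1,\dots,J)$ with $j_m<l_m$ for $m=1,\dots,d$. The number $P_i$ is its value at the eigenvalues of $F_i$.

\subsection{Lemmas: Statements and proofs}\label{A2}

\begin{lemma}\label{Lbew}
Suppose Assumption \ref{As1} holds. Then
\[
e_j=\gamma(\bar y_j-\beta'\bar x_j)+\psi'w_j+\psi_0,\qquad\gamma=h\sigma_e^2\theta,
\]
where $\psi$ and $\psi_0$ are $\mathcal F_0$-measurable and do not depend on $j$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{\tau_{j-1}}$, and let sums run over block $j$. We have $e_j=\sum_tg_t'\Sigma^{-1}u_t$ with $g_t=\Cov(u_t,e_j)$. Put $\delta_t=\Cov(z_t,e_j)$. Since $u_t=\Phi(L)z_t-\nu$, with $L$ the lag operator, $g_t=\Phi(L)\delta_t$.

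The sequence $\delta_t$ vanishes before the block. Because $e_j$ is uncorrelated with $\eta_j$, it also vanishes at the $p$ end dates, and its interior average is $\sigma_e^2\iota$. Hence
\[
\sum_tg_t=\Phi(1)\sum_t\delta_t=h\sigma_e^2\Phi(1)\iota .
\]

By construction $e_j$ is also an affine function of $(s_{j-1},s_j,\bar y_j)$, and so of $(\bar z_j,w_j)$. This function is the same for every $j$. The two expressions for $e_j$ agree identically in the path once $u_t$ is replaced by $\Phi(L)z_t-\nu$. Add a constant vector $v$ to the whole path. This leaves $w_j$ unchanged, adds $v$ to $\bar z_j$ and adds $\Phi(1)v$ to every $u_t$. The coefficient on $\bar z_j$ is therefore $h\sigma_e^2\iota'\Phi(1)'\Sigma^{-1}\Phi(1)=\gamma b'$.
\end{proof}

\begin{lemma}\label{Ldet}
Suppose Assumption \ref{As1} holds. Consider the $J\times(J+1)$ matrix with rows $(1,s_{j-1}',\eta_j',e_j)$, for $j$ in segment $r$. Given $\mathcal G_{r-1}$, every $J\times J$ minor containing the last column has mean zero. The remaining minor has mean $\pm P_i\det W$, with a sign depending only on $d$.
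\end{lemma}

\begin{proof}
Number the blocks of the segment $1,\dots,J$. By (\ref{state}), $s_{l-1}$ is a $\mathcal G_{r-1}$-measurable vector plus $\sum_{j<l}F^{l-j-1}\eta_j$. Substitute this in the Leibniz expansion of a minor and multiply out. Call a factor \emph{current} if it comes from an $\eta$ or $e$ column, and \emph{lagged} if it comes from an $s$ column.

The current factors of a term lie in distinct rows, so they belong to distinct blocks. By independence, the term has mean zero unless each of these blocks also supplies a lagged factor.

If the omitted column is the constant or an $s$ column, there are $d+1$ current factors and at most $d$ lagged ones. The mean is then zero. Otherwise there are $d$ of each, they must be matched one to one, and the mean of the term is a product of $d$ covariances. If the $e$ column is present, one of these is a covariance of $e_j$ with a linear function of $\eta_j$, which is zero.

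For the remaining minor, assign row $j_0$ to the constant, row $l_m$ to the $m$-th $s$ column and row $j_m$ to the $m$-th $\eta$ column. Its mean is
\[
\sum\sgn(j_0,l_1,\dots,l_d,j_1,\dots,j_d)\sum_{\pi}\prod_{m=1}^d1\{j_{\pi(m)}<l_m\}\left(F^{l_m-j_{\pi(m)}-1}W\right)_{m,\pi(m)},
\]
where $\pi$ runs over the permutations of $1,\dots,d$. Renaming $j_{\pi(m)}$ as $j_m$ introduces the factor $\sgn\pi$. The sum over $\pi$ then equals $\det W$ times the determinant of the matrix whose $m$-th row is the $m$-th row of $F^{l_m-j_m-1}$.

If $F$ is triangular, this last determinant is $\prod_mf_m^{\,l_m-j_m-1}$, where the $f_m$ are the eigenvalues of $F$. Reordering the indices as in (\ref{P}) changes the sign by a factor depending only on $d$. In general, replace $s_j$ by $Us_j$, where $U$ is a complex matrix of determinant one that triangularizes $F$. This replaces $W$ by $UWU'$ and changes neither the minor nor $\det W$.
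\end{proof}

\begin{lemma}\label{Lpos}
Suppose Assumption \ref{As2} holds. There is a constant $h_0$ such that $P_i\ge1/2$ for all $h\ge h_0$.
\end{lemma}

\begin{proof}
The eigenvalues of $F$ are $f=\lambda^H\in[0,1]$, the value one repeated $k$ times, and $d-k-1$ numbers of modulus at most $\rho^H$. The number $P_i$ is real, and $P$ is Lipschitz on the unit polydisc. It therefore suffices to show that $P\ge1$ when the last group of eigenvalues is replaced by zeros.

Suppose a pair $(j_m,l_m)$ is deleted from a permutation, and its entries have ranks $u<v$ among the indices present. The sign is then multiplied by $(-1)^{v-u-1}$. A pair with $f_m=0$ contributes only if $l_m=j_m+1$, so deleting it does not affect the sign.

Fix all such pairs, and let $t_1<\dots<t_{2k+3}$ be the remaining indices. Next fix the pair $(t_u,t_v)$ that carries $f$. Since $\sum_{1\le u<v\le2g+1}(-1)^{v-u-1}=g$ for every $g\ge1$, summing the signs over the $k$ pairs with $f_m=1$ gives $k!$. Each placement of the zero pairs thus contributes
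\[
k!\sum_u\sum_{v>u}(-1)^{v-u-1}f^{\,t_v-t_u-1}.
\]
Every inner sum alternates in sign, with nonincreasing magnitudes and a nonnegative first term. It is therefore nonnegative. When the zero pairs occupy the smallest indices, the inner sum for $u=2k+2$ equals one.
\end{proof}

Part (i) of the next lemma is a standard hypercontractivity argument; compare Mossel, O'Donnell and Oleszkiewicz (2010).

\begin{lemma}\label{Lpoly}
(i) Let $v_1,v_2,\dots$ be finitely many independent vectors, each satisfying (\ref{hyp}). Every polynomial $f$ of degree at most $2d$ in all of them satisfies $\|f\|_4\le K_1\|f\|_2$, where $K_1$ depends only on $(d,K_0)$.

(ii) Suppose Assumption \ref{As1} holds. Let $Y_i$ be a square integrable function of $\mathcal F_0$-measurable variables and $u_{i1},\dots,u_{iT}$, with $E(Y_i\mid\mathcal F_0)=0$. Then $\|\sum_iY_i\|_2^2\le\kappa\sum_i\|Y_i\|_2^2$.
\end{lemma}

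\begin{proof}
(i) We use induction on the degree $g$, the case $g=0$ being trivial. Let $D_t$ be the martingale differences of $f$ with respect to $v_1,v_2,\dots$. We can write $D_t=\sum_m\varphi_m(v_t)f_{tm}$. Here the $\varphi_m$ are orthonormal mean-zero polynomials of degree at most $g$, and the $f_{tm}$ are polynomials of degree at most $g-1$ in the earlier vectors. Apply (\ref{hyp}) conditionally, and then the induction hypothesis with its constant $C_{g-1}$:
\[
\|D_t\|_4^2\le K_0^2\Big\|\sum_mf_{tm}^2\Big\|_2\le K_0^2\sum_m\|f_{tm}\|_4^2\le K_0^2C_{g-1}^2\|D_t\|_2^2 .
\]
Burkholder's inequality bounds $\|f-Ef\|_4^2$ by an absolute constant times $\sum_t\|D_t\|_4^2$. This completes the induction.

(ii) Let $D_{it}=E(Y_i\mid\mathcal F_t)-E(Y_i\mid\mathcal F_{t-1})$. Given $\mathcal F_{t-1}$, this is a mean-zero function of $u_{it}$ alone. By (\ref{kap}), $E(\sum_iD_{it})^2\le\kappa\sum_iED_{it}^2$. Now sum over $t$.
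\end{proof}

\begin{lemma}\label{Lup}
Suppose Assumptions \ref{As1}--\ref{As3} hold. Then $\|z_t-z_{t'}\|_{8d}\le K|t-t'|^{1/2}$ for $t,t'\ge0$. Let $\bar\xi_j$ be the interior average of $\xi_t$ in block $j$. If $|t-t'|\le(J+1)H$ and $|j-j'|\le J$, then
\[
\|\xi_t-\xi_{t'}\|_{8d}\le K\sqrt\ell,\qquad\|\bar\xi_j-\bar\xi_{j'}\|_{8d}\le K\ell/\sqrt h .
\]
\end{lemma}

\begin{proof}
Let $|\cdot|_1$ denote the sum of the norms of the coefficients of a power series. Let $\Psi(\zeta)=\Phi(\zeta)^{-1}=\sum_j\Psi_j\zeta^j$. We first show that
\begin{equation}
|(1-\zeta)\Psi|_1\le K,\qquad |b'\Psi|_1\le K/a . \label{irf}
\end{equation}
With $Q=(\beta,I_k)'$, the transfer function from $u_t$ to $(\xi_t,\Delta x_t')'$ is the inverse of
\[
\Xi(\zeta)=\left[(1-\zeta)\Gamma(\zeta)\iota+\zeta\alpha,\ \ \Gamma(\zeta)Q\right],\qquad\det\Xi(\zeta)=(1-\lambda\zeta)\phi(\zeta).
\]
The first row of the adjugate of $\Xi$ has bounded coefficients. The other rows are linear in the first column of $\Xi$. They therefore have the form $(1-\zeta)p_1+p_2$, with $|p_1|_1\le K$ and $|p_2|_1\le Ka$. Moreover,
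\[
|1/\phi|_1\le(1-\rho)^{-d},\qquad\Big|\frac{1-\zeta}{1-\lambda\zeta}\Big|_1\le2,\qquad\Big|\frac1{1-\lambda\zeta}\Big|_1\le\frac{K_0}a .
\]
Since $\Delta z_t=\iota\Delta\xi_t+Q\Delta x_t$, this proves (\ref{irf}). It follows that $\sup_j\|\Psi_j\|\le K$ and $\sum_j\|b'\Psi_j\|^2\le K/a$.

The process $\tilde z_t=z_t-z_0+\xi_0\iota$ satisfies $b'\tilde z_t=\xi_t$, and $\Phi(L)\tilde z_t=u_t$ for $t\ge1$. Write $\tilde z_t=z_t^{(1)}+\xi_0z_t^{(2)}$. Here $z^{(1)}$ has the shocks $u_t$ and the initial values $z_t-z_0$, while $z^{(2)}$ has no shocks and all initial values equal to $\iota$. Extend both by zero before date $1-p$. Each is then $\Psi$ applied to an input sequence whose $p$ presample terms are bounded in $L^{8d}$.

Applying (\ref{hyp}) to successive powers of a coordinate gives $\|u_{it}\|_{8d}\le K$. By the Marcinkiewicz--Zygmund inequality, the $L^{8d}$ norm of a linear combination of the inputs of $z^{(1)}$ is at most $K$ times the Euclidean norm of its coefficients. Young's inequality and (\ref{irf}) now give
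\begin{equation}
\|z^{(1)}_t-z^{(1)}_{t'}\|_{8d}\le K|t-t'|^{1/2},\qquad\|b'z_t^{(1)}\|_{8d}\le\frac K{\sqrt a},\qquad\|b'\bar z^{(1)}_j\|_{8d}\le\frac{K}{a\sqrt h}. \label{three}
\end{equation}

If $a=0$, then $z^{(2)}$ is constant. Otherwise (\ref{irf}) gives $\|z_t^{(2)}\|\le K$ and $\sum_t|b'z_t^{(2)}|\le K/a$. Also $z^{(2)}-\iota$ is the response to the constant input $-\alpha$, so $\|\Delta z_t^{(2)}\|=\|\Psi_{t-1}\alpha\|\le Ka$ for $t\ge1$. Hence
\[
\|z_t^{(2)}-z_{t'}^{(2)}\|\le K\min(1,a|t-t'|)\le K(a|t-t'|)^{1/2}.
\]
Since $\|\xi_0\|_{8d}\le K_0/\sqrt a$, the process $\xi_0z^{(2)}$ obeys the first two bounds in (\ref{three}). It obeys the third when $ah\ge1$.

This proves the first claim, and the other two when $ah\ge1$, since then $\ell\ge1/(2a)$. When $ah<1$ we have $\ell\ge h/2$, and they follow from the first claim.
\end{proof}

\begin{lemma}\label{Llow}
Suppose Assumptions \ref{As1}--\ref{As3} hold.

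(i) $\Var(z_{t+g}\mid\mathcal F_t)\succeq cgI$ for integers $1\le g\le\ell$.

(ii) Put $\ell_\chi=\ell$ for $\chi=\xi$, and $\ell_\chi=h$ when $\chi$ is an element of $x$. Stack over these $k+1$ series the vectors
\[
\left(\chi_{\tau_j}/\sqrt{\ell_\chi},\ \ \Delta\chi_{\tau_j},\dots,\Delta\chi_{\tau_j-p+2},\ \ \sqrt h\,\bar\chi_j/\ell_\chi\right).
\]
The innovation of the stacked vector has variance at least $cI$. In particular, $\det\Omega\ge c\ell^3h^{2k-1}$.
\end{lemma}

\begin{proof}
Consider a vector of linear functionals of the path after some date, which we renumber as zero. Its conditionally centred value is $\mathcal LU$, where $U$ stacks the subsequent shocks and $\mathcal L$ is a matrix. Suppose every target value $v$ is attained by a path $\delta_t$ that vanishes for $t\le0$ and has \emph{cost} $\sum_t\|\Phi(L)\delta_t\|^2\le K\|v\|^2$. Then $v=\mathcal LU_v$ with $\|U_v\|^2\le K\|v\|^2$, and $\|v\|^2\le\|\mathcal L'v\|\,\|U_v\|$. So the conditional variance is at least $cI$. Note that the cost is at most
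\[
K\sum_t\left\{\|\Delta\delta_t\|^2+\ell^{-2}(b'\delta_t)^2\right\}.
\]

For (i), the path $\delta_t=tv/\sqrt g$ has $\delta_g/\sqrt g=v$ and cost at most $K\|v\|^2$.

For (ii), we may construct the paths of the $k+1$ series separately. Write $l=\ell_\chi\in[c,h]$. We need a scalar path that meets its targets $v$ and satisfies
\begin{equation}
\sum_{t=1}^H\left\{(\Delta\delta_t)^2+l^{-2}\delta_t^2\right\}\le K\|v\|^2 . \label{cost}
\end{equation}
The targets determine $\delta_{h+1},\dots,\delta_H$. These values are bounded by $K\sqrt l\,\|v\|$, and their differences by $\|v\|$. For $0\le t\le h$ set
\[
\delta_t=\delta_{h+1}\Big(1-\frac{h+1-t}{l}\Big)_++D\min(t,h+1-t).
\]
The first term has interior average at most $Kl^{3/2}\|v\|/h\le Kl\|v\|/\sqrt h$ in absolute value. The interior average of $\min(t,h+1-t)$ is at least $h/4$. The target for the average is therefore met with $|D|\le Klh^{-3/2}\|v\|$.

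The first term contributes at most $K\delta_{h+1}^2/l$ to (\ref{cost}), and the second at most $KD^2(h+h^3/l^2)$. Both are at most $K\|v\|^2$, as is the contribution of the end dates.

Finally, before scaling, the innovation of the stacked vector is a transformation of that of $(s_j',\bar y_j)'$ with determinant $\pm1$. Hence $\det\Omega\ge c\prod_\chi(\ell_\chi^3/h)=c\ell^3h^{2k-1}$.
\end{proof}

The next proof uses the small-ball method for linear systems; compare Simchowitz et al.\ (2018).

\begin{lemma}\label{Lw}
Suppose Assumptions \ref{As1}--\ref{As3} hold. Then $E(1+\hat\sigma^2)\le K\ell$ and $\|\omega\|_{12}\le K\ell^{-3}$.
\end{lemma}

\begin{proof}
Let $V=h^{-1}\sum_{t=1}^h(z_t-\bar z_0)(z_t-\bar z_0)'$. Then $\lambda_{\min}(V)\le\hat\sigma^2\le b'Vb$. Lemma \ref{Lup} gives $E(b'Vb)\le K\ell$, which proves the first claim. It also gives $E\|V\|\le Kh$.

Fix an integer $1\le g\le\ell/3$ and a unit vector $v$. Let $I_t$ indicate the event $\{v'(z_{t+g}-z_t)\}^2\ge c_1g$. For a small constant $c_1$, Lemmas \ref{Llow}(i) and \ref{Lpoly}(i) and the Paley--Zygmund inequality give $E(I_t\mid\mathcal F_t)\ge c$.

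Put $m=\lfloor h/g\rfloor-1\ge h/(3g)$. For $t=1,\dots,g$ let $Y_t=\sum_{j=0}^{m-1}I_{t+jg}$. Successive conditioning gives $E\exp(-Y_t)\le\exp(-c_2m)$. By Jensen's inequality the same bound holds for the average $\bar Y$ of the $Y_t$. So $\bar Y\ge c_2m/2$, except with probability at most $\exp(-c_2m/2)$. Also,
\[
v'Vv\ge\frac1{4h}\sum_{t=1}^{h-g}\{v'(z_{t+g}-z_t)\}^2\ge\frac{c_1g^2\bar Y}{4h}.
\]
It follows that $\Pr(v'Vv<c_3g)\le\exp(-ch/g)$.

By Markov's inequality, $\|V\|\le h(h/g)^{37}$, except with probability at most $K(g/h)^{37}$. On that event, $\sqrt{v'Vv}$ changes by at most $\sqrt{c_3g}/2$ when $v$ moves by $\sqrt{c_3}(g/h)^{19}/2$. The unit sphere has a net of this mesh whose size is polynomial in $h/g$. A union bound gives
\[
\Pr\{\lambda_{\min}(V)<c_3g/4\}\le K(g/h)^{37}\le K(g/\ell)^{37}.
\]

Hence $\Pr(1+\hat\sigma^2<x)\le K(x/\ell)^{37}$ for all $x>0$. Indeed, the probability is zero for $x\le1$. For $x>1$ take $g=\lceil4x/c_3\rceil$; if this exceeds $\ell/3$, the bound is trivial. Integrating the tail gives $E(1+\hat\sigma^2)^{-36}\le K\ell^{-36}$.
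\end{proof}

Multiplying all determinants by the common factor $\varsigma h^{-2k}$ does not affect $\hat\beta_1$, $\mathcal C$ or $se(\hat\beta_1)$, and changes at most the sign of $\mathcal T$. In the next lemma and in the proofs of Theorems \ref{T2} and \ref{T3}, the symbols $A$, $B$, $G$ and $M$ refer to these rescaled quantities.

\begin{lemma}\label{Lsize}
Suppose Assumptions \ref{As1}--\ref{As3} hold. Then

(i) $M\ge ca^2\ell^3$ if $h\ge h_0$;

(ii) $\|\omega B_r\|_3\le K\ell^{-2}$ and $\|\omega G_r\|_3\le K(h\ell)^{-1}$;

(iii) $\|\omega G_r\|_2\ge c(h\ell)^{-1}$.
\end{lemma}

\begin{proof}
Part (i) follows from the formula for $M$ in (\ref{id}) and Lemmas \ref{Lpos} and \ref{Llow}(ii).

(ii) Number the blocks of the segment $1,\dots,J$. Column operations turn the $2d$ nonconstant columns of the matrix defining $B_r$ into
\begin{itemize}
\item the $4k$ columns $\bar x_j-\bar x_1$, $\ \bar x_{j-1}-\bar x_j$, $\ x_{\tau_j}-\bar x_j$ and $x_{\tau_{j-1}}-\bar x_j$;
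\item the two columns $\xi_{\tau_j}-\bar\xi_j$ and $\xi_{\tau_{j-1}}-\bar\xi_j$;
\item the last $p-1$ first differences of $(\xi,x')$ in each of blocks $j-1$ and $j$.
\end{itemize}
For $G_r$, the first element of $\bar x_j-\bar x_1$ is replaced by $\bar\xi_j-\bar\xi_1$. Lemma \ref{Lup} and H\"older's inequality give $\|B_r\|_4\le K\ell$ and $\|G_r\|_4\le K\ell^2/h$ after rescaling. Now apply Lemma \ref{Lw} and H\"older's inequality again.

(iii) Let $\Delta_j$ collect the last $p-1$ first differences of $(\xi,x')$ in block $j$. Let $x^{-}$ be $x$ without its first element. Further column operations give the matrix defining $G_r$ the rows $(1,v_{j-1}',o_j')$, where
\begin{align*}
v_j&=(\xi_{\tau_j},\ \Delta_j,\ x^-_{\tau_j},\ \bar x_j-x_{\tau_j})\in\mathbb R^{d-1},\\
o_j&=(\xi_{\tau_j},\ \bar\xi_j,\ \Delta_j,\ x_{\tau_j}-x_{\tau_{j-1}},\ \bar x_j-x_{\tau_{j-1}})\in\mathbb R^{d+1}.
\end{align*}
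The predictable part of $o_j$ is a fixed linear function of $(\xi_{\tau_{j-1}},\Delta_{j-1})$. So $o_j$ may be replaced by its innovation $\tilde o_j$, whose variance has determinant $\det\Omega$. Let $\tilde v_j$ be the innovation of $v_j$. By Lemma \ref{Llow}(ii), $\det\Var(\tilde v_j)\ge c\ell h^{2k-1}$.

Expand the determinant as in Lemma \ref{Ldet}, and collect the terms that involve every one of the $2d$ blocks other than block $d$. In such a term, block $J$ must enter through a current factor in row $J$. Then block $J-1$ must do so in row $J-1$, and so on down to block $d+1$. This uses up the current columns. Block $d-1$ must next enter through a lagged factor in row $d$, and so on down to block $1$ in row $2$. These terms therefore sum to
\[
Y=\pm\det[\tilde v_j']_{j=1,\dots,d-1}\ \det[\tilde o_j']_{j=d+1,\dots,J}.
\]
Every other term omits one of these blocks. It is orthogonal to $Y$, which is linear in the shocks of each of them. Thus, after rescaling,
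\[
E(G_r^2\mid\mathcal G_{r-1})\ge h^{-4k}EY^2=h^{-4k}(d-1)!\,(d+1)!\,\det\Var(\tilde v_j)\det\Omega\ge c\ell^4h^{-2}.
\]
The weight $\omega$ is $\mathcal G_0$-measurable, and $E\omega^2\ge c\ell^{-6}$ by Lemma \ref{Lw} and Jensen's inequality.
\end{proof}

\subsection{Proofs of the theorems}\label{A3}

\begin{proof}[Proof of Theorem \ref{T1}]
Number the blocks of segment $r$ as $1,\dots,J$, and let $Y_j=(1,\bar x_j',w_j',\bar y_j)'$. A fixed integer matrix with determinant $\pm1$ maps $Y_j$ to $(1,s_{j-1}',s_j',\bar y_j)'$. A unit triangular, $\mathcal F_0$-measurable matrix maps this in turn to $(1,s_{j-1}',\eta_j',e_j)'$. Call the composite matrix $U$.

For a fixed vector $v$, expand $\det(UY_1,\dots,UY_J,Uv)$ along its last column. Lemma \ref{Ldet} gives
\[
E\{\det(Y_1,\dots,Y_J,v)\mid\mathcal G_{r-1}\}=\varsigma P_i\det W\cdot(Uv)_{J+1},
\]
with $\varsigma$ depending only on $(k,p)$. The last row of $U$ is given by Lemma \ref{Lbew}.

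If $v$ is the last coordinate vector, the determinant is $B_r$ and $(Uv)_{J+1}=\gamma$. If $v$ is the second coordinate vector, the determinant is $-A_r$ and $(Uv)_{J+1}=-\gamma\beta_1$. Finally, $\gamma\det W=h\theta\det\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $D_g=\mathcal A_g-\beta_1\mathcal B_g$, and condition on $\mathcal G_{(g-1)N}$. The weights are then fixed. By Theorem \ref{T1}, $D_g$ is a mean-zero polynomial of degree at most $2d$ in the later shocks. Lemma \ref{Lpoly}(i) and H\"older's inequality give $\|D_g\|_1\ge\|D_g\|_2/K_1^2$ for the conditional norms. Since the mean is zero,
\[
\tfrac12\|D_g\|_1=E\max(-D_g,0)\le\|D_g\|_2\Pr(D_g<0)^{1/2}.
\]
So the conditional probability of $D_g>0$ is at most $1-c_0$, where $c_0=1/(4K_1^4)$. This is also true if $D_g$ vanishes almost surely. The same bound holds for $D_g<0$. The set $\mathcal C$ misses $\beta_1$ only if the $D_g$ are all positive or all negative. Successive conditioning completes the proof.

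(b) Let $S=\sum_ia_i^2=n\bar\alpha^2$. We choose $N$ in Step 2 below. Given $N$, we take $T_0$ so that $h\ge h_0$ and $T/h\le2(RJ+1)$, and we require $C\ge4(RJ+1)^2$.

\emph{Step 1: the signal.} By Lemma \ref{Lw}, $\Pr(\omega_i\ell_i^3<x^3)\le Kx$ for $x>0$. By Markov's inequality, the units with $\omega_i\ell_i^3<x^3$ account for at most half of $S$, except with probability $2Kx$. Take $x$ small and use Lemma \ref{Lsize}(i). This gives $c_\epsilon>0$, not depending on $q$ or $N$, such that
\begin{equation}
\Pr\Big(\sum_i\omega_iM_i\ge c_\epsilon S\Big)\ge1-\epsilon/3 . \label{sig}
\end{equation}

\emph{Step 2: the denominators.} Write $\mathcal B_g/N-\sum_i\omega_iM_i=\sum_iY_i$, where $Y_i$ is the average of $\omega_i(B_{ir}-M_i)$ over group $g$. These are martingale differences by Theorem \ref{T1}. So Lemma \ref{Lsize}(ii) gives $\|Y_i\|_2\le KN^{-1/2}\ell_i^{-2}$.

For units with $ha_i\ge1$ we have $\ell_i^{-2}\le4a_i^2$, and we use the triangle inequality. For the others $\ell_i^{-2}\le4h^{-2}$, and we use Lemma \ref{Lpoly}(ii). Therefore
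\[
\Big\|\sum_iY_i\Big\|_2\le KN^{-1/2}\left(S+\sqrt{\kappa n}\,h^{-2}\right)\le2KN^{-1/2}S,
\]
because $\sqrt{\kappa n}\,h^{-2}/S\le(T/h)^2\Lambda\le1$. Choose $N\ge48K^2q/(\epsilon c_\epsilon^2)$. By Chebyshev's inequality and (\ref{sig}), $\min_g\mathcal B_g/N\ge c_\epsilon S/2$ with probability at least $1-2\epsilon/3$.

\emph{Step 3: the errors.} Lemmas \ref{Lpoly}(ii) and \ref{Lsize}(ii) give
\begin{equation}
\|D_g/N\|_2\le\frac Kh\Big(\kappa\sum_i\ell_i^{-2}\Big)^{1/2}\le K\sqrt{\kappa n}\Big(\frac1{h^2}+\frac{\bar\alpha}h\Big)\le K(T/h)^2S\Lambda . \label{err}
\end{equation}
Apply Chebyshev's inequality once more and take $C$ large. With probability at least $1-\epsilon$, all $\mathcal B_g$ are positive and $|\mathcal A_g/\mathcal B_g-\beta_1|\le C\Lambda$ for all $g$. On this event $\mathcal C$ is the convex hull of the ratios $\mathcal A_g/\mathcal B_g$, and $\hat\beta_1$ is a convex combination of them.
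\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) We use the following result of Bentkus, Bloznelis and G\"otze (1996); see also Shao (2005). Let $X_i$ be independent with mean zero. The Kolmogorov distance of $\sum_iX_i/(\sum_iX_i^2)^{1/2}$ from $N(0,1)$ is at most an absolute constant times $\sum_iE|X_i|^3/(\sum_iEX_i^2)^{3/2}$.

Take $X_i=X_i(\beta_1)$, a sum of $R$ martingale differences. By Lemma \ref{Lsize} and Burkholder's inequality,
\[
c\sqrt R\,(h\ell_i)^{-1}\le\|X_i\|_2\le\|X_i\|_3\le K\sqrt R\,(h\ell_i)^{-1}.
\]
The distance is therefore at most
\[
\frac{K\max_i\ell_i^{-1}}{(\sum_i\ell_i^{-2})^{1/2}}\le\frac K{\sqrt n}\cdot\frac{1+h\alpha_{\max}}{1+h\bar\alpha}.
\]
The last ratio is nondecreasing in $h$, and $h\le T$.

(b) The bound just obtained is at most $K\alpha_{\max}/(\sqrt n\,\bar\alpha)\to0$, so $\mathcal T(\beta_1)\to_dN(0,1)$. Let $Y_i=\omega_i\sum_rB_{ir}$. By Lemma \ref{Lsize}(ii),
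\[
\Big(\sum_iEY_i^2\Big)^{1/2}=O\left(\sqrt n\,h^{-2}+\alpha_{\max}\sqrt S\right)=o(S).
\]
So $\sum_iY_i=R\sum_i\omega_iM_i+o_p(S)$. By (\ref{sig}), $\sum_iY_i$ is positive with probability tending to one, and $S/\sum_iY_i=O_p(1)$.

Put $\mathcal V(\beta^*)=\{\sum_iX_i(\beta^*)^2\}^{1/2}$. Since $\hat\beta_1-\beta_1=\sum_iX_i/\sum_iY_i$,
\[
\frac{|\mathcal V(\hat\beta_1)-\mathcal V(\beta_1)|}{\mathcal V(\beta_1)}\le|\mathcal T(\beta_1)|\,\frac{(\sum_iY_i^2)^{1/2}}{|\sum_iY_i|}\to_p0 .
\]
This proves asymptotic normality. The calculation in (\ref{err}) gives $\mathcal V(\beta_1)=O_p(S\Lambda)$, and so $se(\hat\beta_1)=O_p(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Constants in this proof are absolute. Divide the units into at most $3n/\kappa_*$ clusters, each of size at most $\kappa_*$. Let the units in a cluster be identical copies, and let clusters be independent. Then $\kappa\le\kappa_*$.

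In each cluster, set all initial values to zero and let $x_t$ be a standard Gaussian random walk with first element $x_{1t}$. Let
\[
\Delta y_t=-a(y_{t-1}-\beta_1x_{1,t-1}-\mu)+v_t ,
\]
where $\mu$, the i.i.d.\ Gaussian errors $v_t$ and the process $x$ are independent. For $0<\delta\le1$ we construct two such models in $\mathcal P(\alpha_*,\kappa_*)$ whose values of $\beta_1$ differ by at least $\delta/2$.

\emph{Case $T\alpha_*\ge1$.} Take $a=\alpha_*$, $\mu=0$, $\Var(v_t)=1$ and $\beta_1\in\{1,1+\delta\}$. The Kullback--Leibler divergence per cluster is $\frac12\alpha_*^2\delta^2\sum_{t\le T}(t-1)\le\delta^2(T\alpha_*)^2$.

\emph{Case $T\alpha_*<1$.} For $a\in[\alpha_*,2\alpha_*]$ put
\[
\beta_1=\frac{\alpha_*}a,\qquad v_t\sim N\Big(0,\frac1{1+a}\Big),\qquad\mu\sim N\Big(0,\frac1{a(1+a)}\Big).
\]
Assumption \ref{As3} holds because $\xi_0=-\mu$. We compare $a=\alpha_*$ with $a=(1+\delta)\alpha_*$.

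Let $U$ be the $T\times T$ matrix with ones strictly below the diagonal and zeros elsewhere, and put $Q_a=(I+aU)^{-1}$. This is the triangular Toeplitz matrix of $(1-\zeta)/\{1-(1-a)\zeta\}$. Hence $\|Q_a\|\le2$ and $\|\partial_aQ_a\|\le4T$.

Let $x_{-1}=(x_{1,0},\dots,x_{1,T-1})'$. Given $x$, the vector of the $\Delta y_t$ is Gaussian with mean $m_a=\alpha_*Q_ax_{-1}$. Since $\mathbf{11}'=I+U+U'$, its variance is
\[
V_a=Q_a\frac{I+a\mathbf{11}'}{1+a}Q_a'=I-a^2Q_a\Big(UU'+\frac{U+U'}{1+a}\Big)Q_a' .
\]
The first expression gives $\lambda_{\min}(V_a)\ge(1+a)^{-1}(1+aT)^{-2}\ge1/18$. The second has no term of first order in $a$. As the Frobenius norm of $U$ is at most $T$ and $aT\le2$,
\[
\|\partial_aV_a\|_F\le K\alpha_*T^2,\qquad\|\partial_am_a\|\le4\alpha_*T\|x_{-1}\|,\qquad E\|x_{-1}\|^2\le T^2 .
\]
For two Gaussian laws whose variances are at least $I/18$, the divergence is at most $K(\|m-\tilde m\|^2+\|V-\tilde V\|_F^2)$. The two values of $a$ differ by $\delta\alpha_*$. The divergence per cluster is therefore at most $K\delta^2(T\alpha_*)^4$.

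In both cases the divergence for the whole panel is at most $K\delta^2/\Lambda(\alpha_*,\kappa_*)^2$. Take $\delta$ to be a small constant times $\min\{1,\Lambda(\alpha_*,\kappa_*)\}$. By Pinsker's inequality, the two laws are then within $1/3$ in total variation. So any estimator errs by at least $\delta/4$ with probability at least $1/3$ under one of them. A set with coverage $0.9$ under both contains both values of $\beta_1$ with probability at least $0.8-1/3>1/3$ under either.
\end{proof}

\end{document}
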